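\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ind}{\boldsymbol{1}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\B}{\mathscr{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathfrak{G}_p}
\newcommand{\WCG}{\mathscr{W\!C\!G}}
\newcommand{\wcg}{\mathsf{WCG}}
\newcommand{\clspan}{\overline{\operatorname{span}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The maximal ideal of operators on the long James space]{The maximal ideal of operators on the long James space: an elementary proof}
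\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kania and Kochanek proved that the weakly compactly generated operators form the unique maximal ideal of the algebra of operators on the long James space $\J_p(\om_1)$, $1<p<\infty$, and described this ideal in five other ways. We give a short, self-contained proof of their whole theorem. By inspecting the functions $T\ind_{[0,\beta]}$, we show that every operator $T$ satisfies $RT=\lambda R$ for a scalar $\lambda$ and a right-invertible composition operator $R$. The descriptions of the ideal are then deduced from this identity. Neither the $\Delta$-system lemma nor any structure theory of the dual space is needed.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A Banach space is \emph{weakly compactly generated} ($\wcg$) if it is the closed linear span of a weakly compact set. The theory of these spaces goes back to Amir and Lindenstrauss \cite{AL}. Edgar \cite{Ed} showed that a second dual with the Radon--Nikod\'ym property need not be $\wcg$; his example is the long James space, a space of continuous functions of finite square variation on the countable ordinals.

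Kania and Kochanek \cite{KK} call an operator $\wcg$ when some $\wcg$ subspace of the codomain contains its range. Their principal result \cite[Theorem 3.7]{KK} concerns the $p$-variation version $\J_p(\om_1)$ of Edgar's space. It says that the $\wcg$ operators form the only maximal ideal of $\B(\J_p(\om_1))$, that this ideal is the kernel of a character, and that it can also be described by means of factorisation, compressibility or fixing copies of the space. The purpose of this note is to prove all of this by elementary means (Theorem \ref{main}).

In Section 2 we establish the few facts about $\J_p(\om_1)$ that are needed. They are known, but their proofs are short and we include them.

Section 3 contains the proof of the theorem, which is simpler than the original in two main respects. First, the character is constructed in \cite{KK} from a transfinite basis of the dual space, the $\Delta$-system lemma, and the weak$^*$ sequential compactness of the dual ball, which is obtained from a theorem of Hagler and Johnson \cite{HJ}. We use only the fact that a certain matrix has eventually constant rows and continuous, eventually zero columns (Theorem \ref{club}). Secondly, compressibility is handled in \cite{KK} by constructing an isomorphism $\J_p(\om_1)\simeq\G\oplus\J_p(\om_1)$, where $\G$ is the space defined in \eqref{G} below, and by applying a criterion of Willis \cite{Wi}. We replace both steps with a few lines of algebra. Apart from basic properties of $\om_1$, the only tools we take for granted are Mazur's theorem on convex sets and the reflexivity of $\ell_p(\Gamma)$.

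The scalar field $\K$ is $\mathbb{R}$ or $\mathbb{C}$, operators are bounded and linear, and ideals are two-sided. Let $X$ and $Z$ be Banach spaces. An operator $T$ \emph{factors through} an operator $Q$ if $T=UQV$ for some operators $U$ and $V$, and through $Z$ if it factors through the identity on $Z$. We say that $T\in\B(X)$ \emph{fixes a copy} of $X$ if it is bounded below on a subspace isomorphic to $X$. Following \cite{Wi}, we call $T$ \emph{compressible} if, for some $n\in\N$, there are projections $Q_1,Q_2,\ldots$ on $X^n$, with $Q_kQ_l=0$ for $k\neq l$, through each of which $T$ factors. We shall compare the following subsets of $\B(X)$:
\begin{itemize}
\item $\WCG(X)$, the set of $\wcg$ operators;
\item $\mathscr{G}_Z(X)$, the linear span of the operators that factor through $Z$;
\item $\mathscr{C}(X)$, the set of compressible operators;
\item $\mathscr{M}_X$, the set of operators through which the identity $I$ does not factor \cite{DJ}.
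\end{itemize}

We give $\om_1=[0,\om_1)$ the order topology and write $L$ for the set of non-zero countable limit ordinals. A \emph{club} is a closed, unbounded subset of $\om_1$. Recall that countable subsets of $\om_1$ are bounded, that two clubs intersect in a club, and that for every map $f\colon\om_1\to\om_1$ the set
\begin{equation}\label{closure}
C_f=\{\alpha\in L\colon f(\gamma)<\alpha\text{ for all }\gamma<\alpha\}
\end{equation}
is a club.

\section{The long James space and its relation to weakly compactly generated spaces}
Fix $p\in(1,\infty)$. The $p$-variation of a function $x\colon\om_1\to\K$ on an interval $H\subseteq\om_1$ is
\[
v(x,H)=\sup\Bigl\{\Bigl(\sum_{j=1}^n\abs{x(\alpha_j)-x(\alpha_{j-1})}^p\Bigr)^{1/p}\colon n\in\N,\ \alpha_0\le\ldots\le\alpha_n\text{ in }H\Bigr\}.
\]
From now on $X=\J_p(\om_1)$ is the Banach space of continuous functions $x\colon\om_1\to\K$ with $\lim_{\alpha\to\om_1}x(\alpha)=0$ and $\n{x}:=v(x,\om_1)<\infty$. Since countable sets are bounded, each $x\in X$ is eventually zero; in particular $\abs{x(\alpha)}\le\n{x}$ for all $\alpha$. We put
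\[
u_\beta=\ind_{[0,\beta]}\quad(\beta<\om_1),\qquad \J_p(\delta)=\clspan\{u_\beta\colon\beta<\delta\}\quad(\delta\in L),
\]
and, as in \cite{KK},
\begin{equation}\label{G}
\G=\Bigl(\bigoplus_{\delta\in L}\J_p(\delta)\Bigr)_{\ell_p}.
\end{equation}

We begin with three estimates of a kind familiar from the work of Casazza, Lin and Lohman \cite{CLL} on the James space; see also \cite[Lemma 3.2]{KK}.

\begin{lemma}\label{estimates}
Let $x,x_1,\ldots,x_n\in X$.
\begin{itemize}
\item[(i)] If the intervals $H_j$ are pairwise disjoint, then $\sum_j v(x,H_j)^p\le\n{x}^p$.
\item[(ii)] If $H$ is an interval with largest element $\delta$, then $\n{(x-x(\delta))\ind_H}^p\le 2v(x,H)^p$.
\item[(iii)] If at each point at most one of $x_1,\ldots,x_n$ is non-zero, then
\[\n{x_1+\ldots+x_n}^p\le 2^{p-1}\bigl(\n{x_1}^p+\ldots+\n{x_n}^p\bigr).\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) Concatenate chains taken from finitely many of the intervals.

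(ii) The function in question vanishes from $\delta$ onwards, so any points of a chain that lie beyond $\delta$ may be replaced by $\delta$. The steps before $H$ then contribute nothing to the sum of $p$th powers. A step entering $H$ contributes at most $v(x,H)^p$, and so do all the steps inside $H$ taken together.

(iii) Let $y=\sum_jx_j$. For any $\alpha$ and $\beta$, at most two of the numbers $x_j(\beta)-x_j(\alpha)$ are non-zero. Hence $\abs{y(\beta)-y(\alpha)}^p\le2^{p-1}\sum_j\abs{x_j(\beta)-x_j(\alpha)}^p$, and we sum this along a chain.
\end{proof}

The next lemma is a weak form of the fact that $(u_\beta)$ is a transfinite basis, due to Edgar \cite{Ed} for $p=2$.

\begin{lemma}\label{density}
The functions $u_\beta$ span a dense subspace of $X$. For $\delta\in L$, the space $\J_p(\delta)$ consists of those $x\in X$ which vanish on $[\delta,\om_1)$.
\end{lemma}
\begin{proof}
Fix $x\in X$. We show by induction on $\delta<\om_1$ that the pointwise product $xu_\delta$ lies in $\clspan\{u_\beta\colon\beta\le\delta\}$. The case $\delta=0$ and the successor step are clear, so let $\delta\in L$. The numbers $v(x,(\beta,\delta))$ decrease to $0$ as $\beta\uparrow\delta$. Otherwise $x$ would have variation bounded away from zero on infinitely many disjoint subintervals of $[0,\delta)$, contrary to Lemma \ref{estimates}(i). By continuity $v(x,(\beta,\delta])=v(x,(\beta,\delta))$, so Lemma \ref{estimates}(ii) gives the norm limit
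\begin{equation}\label{limit}
xu_\delta=\lim_{\beta\uparrow\delta}\bigl(xu_\beta+x(\delta)(u_\delta-u_\beta)\bigr),
\end{equation}
which completes the induction. Density follows, as $x=xu_\delta$ for large $\delta$. If $\delta\in L$ and $x$ vanishes on $[\delta,\om_1)$, then \eqref{limit} reads $x=\lim_{\beta\uparrow\delta}xu_\beta$, so $x\in\J_p(\delta)$. The converse holds because point evaluations are continuous.
\end{proof}

Both parts of the following lemma are quoted as known in \cite{KK}. The first is a special case of \cite[Proposition 2.4]{Li}, and we prove the second by the usual convexity argument for summing sequences.

\begin{lemma}\label{wcg}
The space $\G$ is $\wcg$, whereas $X$ does not embed isomorphically into any $\wcg$ space.
\end{lemma}
\begin{proof}
For $\delta\in L$, list the ordinals below $\delta$ as $\beta(\delta,1),\beta(\delta,2),\ldots$\,. Since $\n{u_\beta}=1$, the formula $t\mapsto\bigl(\sum_n2^{-n}t_{\delta,n}u_{\beta(\delta,n)}\bigr)_{\delta\in L}$ defines a contraction from the reflexive space $\ell_p(L\times\N)$ onto a dense subspace of $\G$. The image of the unit ball is weakly compact and generates $\G$.

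Now suppose that $Z$ is generated by a weakly compact set $W$, and that an operator $U\colon X\to Z$ satisfies $\n{Ux}\ge5\n{x}$ for all $x$. The span of $W$ is the union of the countably many weakly compact sets $\{\sum_{i=1}^nt_iw_i\colon\abs{t_i}\le n,\ w_i\in W\}$. As $\om_1$ is uncountable, there are ordinals $\alpha_1<\alpha_2<\ldots$ and points $z_1,z_2,\ldots$, all in the same one of these sets, with $\n{Uu_{\alpha_k}-z_k}\le1$. Let $z$ be a weak cluster point of $(z_k)$. By Mazur's theorem, for each $m$ there is a convex combination $y_m$ of $\{u_{\alpha_k}\colon k\ge m\}$ with $\n{Uy_m-z}\le2$. We have $y_m(\alpha_m)=1$, while $y_1(\alpha_m)=0$ for large $m$. For such $m$ we get $5\le\n{U(y_m-y_1)}\le4$, which is absurd.
\end{proof}

\section{The maximal ideal of the algebra of operators on the long James space}
The model for the results of this section is the space of continuous functions on $[0,\om_1]$, which is isomorphic to $C_0[0,\om_1)$. Loy and Willis \cite{LW} found an ideal of codimension one in its algebra of operators, and Kania and Laustsen \cite{KL} proved that there is no other maximal ideal. Kania, Koszmider and Laustsen \cite{KKL} characterised that ideal in several ways. Their key fact is that each operator on $C_0[0,\om_1)$ acts as a scalar on a club; they derive it from a dichotomy for weak$^*$ compact sets, and point out that its main part appears in the work of Alspach and Benyamini \cite[p.~76]{AB}.

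The corresponding fact for $X$ is \cite[Theorem 3.1]{KK}, and we start with a new proof of it. The idea of exploiting the eventual behaviour of the rows and columns of a transfinite matrix comes from \cite[Proposition 3.1]{LW} and \cite{KL}. There the matrix is obtained from the representation of functionals by atomic measures. We use instead the entries $(Tu_\beta)(\alpha)$, which require no description of the dual and depend continuously on $\alpha$. Part (i) of the following lemma is classical.

\begin{lemma}\label{constant}
The following functions are eventually constant:
\begin{itemize}
\item[(i)] every continuous scalar function on a club;
\item[(ii)] the function $\beta\mapsto\varphi(u_\beta)$ on $\om_1$, for every $\varphi\in X^*$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g$ be the function in question, and suppose that it is not eventually constant. If for each $m\in\N$ its oscillation beyond some ordinal $\sigma_m$ were at most $1/m$, it would be constant beyond $\sup_m\sigma_m$. So there are $\e>0$ and points $\alpha_1<\beta_1<\alpha_2<\beta_2<\ldots$ of its domain with $\abs{g(\beta_k)-g(\alpha_k)}>\e$ for all $k$.

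In case (i) this contradicts continuity at the common limit of $(\alpha_k)$ and $(\beta_k)$. In case (ii), note that $\n{u_{\beta_k}-u_{\alpha_k}}^p=2$. For suitable unimodular scalars $\theta_k$, Lemma \ref{estimates}(iii) gives
\[
n\e<\varphi\Bigl(\sum_{k=1}^n\theta_k(u_{\beta_k}-u_{\alpha_k})\Bigr)\le2\n{\varphi}\,n^{1/p}\qquad(n\in\N),
\]
which is impossible as $p>1$.
\end{proof}

\begin{theorem}\label{club}
For every $T\in\B(X)$ there are a scalar $\lambda$ and a club $D\subseteq L$ such that
\begin{equation}\label{scalar}
(Tx)(\alpha)=\lambda x(\alpha)\qquad(x\in X,\ \alpha\in D).
\end{equation}
\end{theorem}
\begin{proof}
Put $t(\alpha,\beta)=(Tu_\beta)(\alpha)$. For each $\gamma$, the column $t(\cdot,\gamma)$ belongs to $X$, so it is continuous and eventually zero, and the row $t(\gamma,\cdot)$ is eventually constant by Lemma \ref{constant}(ii). Choose $f(\gamma)<\om_1$ so that on $[f(\gamma),\om_1)$ this column is zero and this row is constant.

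Let $\alpha$ belong to the club $C_f$ given by \eqref{closure}. If $\beta<\alpha$, then $f(\beta)<\alpha$, so $t(\alpha,\beta)=0$. If $\beta\ge\alpha$, then for every $\gamma<\alpha$ we have $f(\gamma)<\alpha\le\beta$, so $t(\gamma,\beta)=t(\gamma,\alpha)$. Letting $\gamma\uparrow\alpha$ gives $t(\alpha,\beta)=t(\alpha,\alpha)$. Thus
\begin{equation}\label{diagonal}
(Tu_\beta)(\alpha)=t(\alpha,\alpha)\,u_\beta(\alpha)\qquad(\alpha\in C_f,\ \beta<\om_1).
\end{equation}
In particular, the diagonal $\alpha\mapsto t(\alpha,\alpha)$ agrees with $Tu_\beta$ on $C_f\cap[0,\beta]$ for every $\beta$, so it is continuous on $C_f$. By Lemma \ref{constant}(i), it has a constant value $\lambda$ on a tail $D$ of $C_f$. Now \eqref{diagonal} gives \eqref{scalar} for $x=u_\beta$, and hence for all $x$ by Lemma \ref{density}.
\end{proof}

Since two clubs meet in a club, $T$ determines the scalar in \eqref{scalar}; we denote it by $\Lambda_p(T)$. For the same reason $\Lambda_p\colon\B(X)\to\K$ is linear and multiplicative, and clearly $\Lambda_p(I)=1$.

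Next we attach two operators to a club. They are the composition operators used for $C_0[0,\om_1)$ in \cite[Lemma 1.1]{AB} and \cite[Section 2]{KKL}. Cutting a function along the gaps of the club is also the way in which $\G$ enters the proof in \cite{KK}.

\begin{lemma}\label{RS}
For every club $D\subseteq L$ there are $R,S\in\B(X)$ such that $RS=I$, the kernel of $R$ is $\{x\in X\colon x|_D=0\}$, and $I-SR$ factors through $\G$.
\end{lemma}
\begin{proof}
Let $d\colon\om_1\to D$ be the increasing enumeration of $D$, and set $\rho(\alpha)=\min\{\xi\colon\alpha\le d(\xi)\}$, so that $\rho\circ d$ is the identity. The map $d$ is continuous because $D$ is closed, and $\rho$ is continuous because each set $\rho^{-1}([0,\xi])=[0,d(\xi)]$ is clopen. Both maps are non-decreasing and unbounded. Therefore
\[
Rx=x\circ d\qquad\text{and}\qquad Sx=x\circ\rho
\]
define contractions on $X$. We have $RS=I$, and the kernel of $R$ is as stated.

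Moreover, $SRx=x\circ r$, where $r(\alpha)=\min(D\cap[\alpha,\om_1))$. The fibres $H_\delta=r^{-1}(\{\delta\})$, $\delta\in D$, partition $\om_1$ into intervals. As $D$ is closed, $H_\delta$ is either $\{\delta\}$ or a clopen interval of the form $[0,\delta]$ or $(\gamma,\delta]$. In each case $y\ind_{H_\delta}$ is continuous whenever $y$ is continuous and $y(\delta)=0$. Define $A\colon X\to\G$ and $B\colon\G\to X$ by
\[
(Ax)_\delta=\begin{cases}(x-x(\delta))\ind_{H_\delta},&\delta\in D,\\ 0,&\delta\in L\setminus D,\end{cases}
\qquad\quad Bz=\sum_{\delta\in D}z_\delta\ind_{H_\delta}.
\]
By Lemma \ref{density} and Lemma \ref{estimates}(i),(ii), we have $(Ax)_\delta\in\J_p(\delta)$ and $\n{Ax}^p\le2\n{x}^p$. For $z\in\G$ we have $z_\delta(\delta)=0$, so $\n{z_\delta\ind_{H_\delta}}^p\le2\n{z_\delta}^p$ by Lemma \ref{estimates}(ii). Part (iii) of that lemma then shows that the series $Bz$ converges unconditionally, with $\n{Bz}\le2\n{z}$. Finally, $(BAx)(\alpha)=x(\alpha)-x(r(\alpha))$ for all $\alpha$, that is, $BA=I-SR$.
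\end{proof}

We can now prove the theorem of Kania and Kochanek. The projections $Q_k$ below come from Jacobson's construction of orthogonal idempotents from a one-sided inverse \cite{Ja}. The device of applying a character entrywise to matrices of operators is standard; it is used for this space in \cite{KKL2}.

\begin{theorem}\label{main}
Let $p\in(1,\infty)$ and $X=\J_p(\om_1)$. For $T\in\B(X)$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Lambda_p(T)=0$;
\item[(b)] $T$ factors through $\G$;
\item[(c)] $T$ is weakly compactly generated;
\item[(d)] $T$ does not fix a copy of $X$;
\item[(e)] the identity on $X$ does not factor through $T$;
\item[(f)] $T$ is compressible.
\end{itemize}
Consequently,
\[
\ker\Lambda_p=\WCG(X)=\mathscr{G}_{\G}(X)=\mathscr{C}(X)=\mathscr{M}_X,
\]
and this set is the unique maximal ideal of $\B(X)$.
\end{theorem}
\begin{proof}
Take $\lambda=\Lambda_p(T)$ and $D$ from Theorem \ref{club}, take $R$ and $S$ from Lemma \ref{RS}, and put $Q=I-SR$. By \eqref{scalar} we have $R(T-\lambda I)=0$, whence
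\begin{equation}\label{key}
RTS=\lambda I\qquad\text{and}\qquad T=\lambda SR+QT.
\end{equation}

(a)$\Rightarrow$(b). By \eqref{key} we have $T=QT$, and $Q$ factors through $\G$.

(b)$\Rightarrow$(c). By Lemma \ref{wcg}, $\G$ is generated by a weakly compact set $W$. If $T=UV$ with $U\colon\G\to X$, then $U(W)$ is weakly compact and its closed span contains the range of $T$.

(c)$\Rightarrow$(d). If $T$ fixed a copy of $X$, it would embed that copy into a $\wcg$ space, contrary to Lemma \ref{wcg}.

(d)$\Rightarrow$(e). If $UTV=I$, then $V(X)$ is a copy of $X$ on which $T$ is bounded below.

(e)$\Rightarrow$(a). This is immediate from $RTS=\lambda I$.

(a)$\Rightarrow$(f). From $RS=I$ we get $Q^2=Q$ and $RQ=QS=0$. Hence $QR^kS^lQ$ equals $Q$ if $k=l$, and $0$ otherwise. The operators
\[
Q_k=S^kQR^k\qquad(k\in\N)
\]
are therefore projections on $X$ with $Q_kQ_l=0$ for $k\neq l$, and $T=QT=R^kQ_kS^kT$ for every $k$.

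(f)$\Rightarrow$(a). Let $Q_1,Q_2,\ldots$ now be projections on $X^n$ witnessing that $T$ is compressible. View them as $n\times n$ matrices over $\B(X)$ and apply $\Lambda_p$ to each entry. This gives infinitely many idempotents in $M_n(\K)$ whose pairwise products vanish, so one of them is zero. Thus all entries of some $Q_k$ lie in the ideal $\ker\Lambda_p$. Writing $T=UQ_kV$ in matrix form, we obtain $T=\sum_{i,j}U_i(Q_k)_{ij}V_j\in\ker\Lambda_p$.

The displayed equalities follow; for $\mathscr{G}_{\G}(X)$, note that the operators satisfying (b) already form the linear space $\ker\Lambda_p$. Finally, $\ker\Lambda_p$ is a proper ideal, and every proper ideal is contained in $\mathscr{M}_X=\ker\Lambda_p$. So this is the only maximal ideal.
\end{proof}

The proof also yields \cite[Corollary 3.8]{KK}.

\begin{corollary}
Every $\wcg$ operator on $X$ takes its values in a complemented $\wcg$ subspace of $X$.
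\end{corollary}
\begin{proof}
In the notation above, $T=QT$, where $Q=BA$ is a projection onto $\ker R$. Since $B$ maps into $\ker R$, we have $\ker R=B(\G)$, and this space is $\wcg$ by Lemma \ref{wcg}.
\end{proof}

\begin{remark}
The proof of Theorem \ref{club} applies equally to $C_0[0,\om_1)$. In that space the $u_\beta$ span a dense subspace by the Stone--Weierstrass theorem, and the sums in the proof of Lemma \ref{constant}(ii) have norm one. This gives a short proof of the result from \cite{AB,KKL} recalled at the start of this section.
\end{remark}

\end{document}
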